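\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbu}{\bar{\mathbf{u}}}
\newcommand{\bbv}{\bar{\mathbf{v}}}
\newcommand{\bbw}{\bar{\mathbf{w}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
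\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dom}{{\Omega\times\R^n}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Synchronization without noise]{Synchronization without noise in the Cucker--Smale--Navier--Stokes system with pointwise Brinkman force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Cucker--Smale particles carried by a viscous incompressible fluid on the torus, with no noise and no averaging of the drag force. In two and three dimensions we prove that the particle and fluid velocities converge exponentially fast to a common vector. The result holds for every weak solution, with arbitrarily large data and no assumption on the density at positive times, in two regimes. In the first, the communication is uniform or nearly so, the alignment is arbitrarily weak, and the initial distribution has a velocity tail, however thin. In the second, the kernel is arbitrary, the initial flock is thick, and the alignment is strong. The proof allows the density to concentrate. It finds a fixed fraction of the particles that never does, using only the square integrability of the fluid gradient. We also construct smooth monokinetic solutions that synchronize at best algebraically in dimension three, and never in higher dimensions.
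\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin spray is a cloud of droplets that occupies a negligible part of the volume of a surrounding fluid. It is described by a kinetic equation coupled to the Navier--Stokes equations through a drag force \cite{Wil,BDGM}. If the droplets also align according to the Cucker--Smale law \cite{CS}, one obtains the system introduced in \cite{BCHK}:
\begin{equation}\label{e:main}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+\alpha\nabla_v\cdot\big((\phi*\bj-(\phi*\rho)\,v)f\big)=\beta\nabla_v\cdot\big((v-\bu)f\big),\\[2pt]
\partial_t\bu+(\bu\cdot\nabla)\bu+\nabla p=\nu\Delta\bu+\gamma\displaystyle\int_{\R^n}(v-\bu)f\dd v,\\[2pt]
\nabla\cdot\bu=0 .
\end{cases}
\end{equation}
Here $x\in\Omega=\R^n/\Z^n$, $\rho=\int f\dd v$, $\bj=\int vf\dd v$, the kernel $\phi\ge0$ is even, $\alpha\ge0$, and $\beta,\gamma,\nu>0$. The case $\alpha=0$ is the Vlasov--Navier--Stokes system. The central question about the long time behavior is whether the two phases end up moving with the same velocity, whatever the initial state.

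The question goes back to Hamdache \cite{Ham}. It is usually posed in terms of the centered energy, see \cite{CK,CCK},
\begin{equation}\label{e:E}
E=\frac12\int_\dom|v-\bbv|^2f\dd v\dd x+\frac{\beta}{2\gamma}\int_\Omega|\bu-\bbu|^2\dd x+\frac{\beta}{2(\beta+\gamma)}|\bbu-\bbv|^2 ,
\end{equation}
where $\bbv$ and $\bbu$ are the mean velocities of the two phases. Alignment dissipates the first term and viscosity dissipates the second. The third can only be reached through the drag. To reach it one has to control $\int\rho|\bu-\bbu|^2$ by $\int|\nabla\bu|^2$, and this fails when $\rho$ concentrates. A very small and very dense clump crosses the fluid with almost no resistance.

Earlier results deal with concentration in one of four ways.
\begin{itemize}
\item \emph{A bound on the density is assumed.} Exponential decay under a uniform $L^{3/2}$ bound on $\rho$ is proved in \cite{CK,CCK}. For \eqref{e:main}, an a priori estimate for smooth flows with large viscosity is given in \cite{BCHK}.
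\item \emph{The data are small.} Han-Kwan, Moussa and Moyano \cite{HMM} propagate a bound on $\rho$ near equilibrium, for $\alpha=0$. See also \cite{Dan,BEH}.
\item \emph{The dimension is two.} There a small set has only logarithmically small capacity, and Danchin and Shou \cite{DS} obtain algebraic decay for large data, with $\alpha=0$. For a model with alignment and degenerate noise, Ha, Xiao and Zhang \cite{HXZ} prove alignment within each phase.
\item \emph{The model is regularized.} Shvydkoy and Teolis \cite{ST} add noise and mollify the drag. The noise gives an $L\log L$ bound on $\rho$, and they prove unconditional exponential relaxation. Choi and Shvydkoy \cite{ChS} treat a compressible fluid, with or without noise, again with a mollified drag.
\end{itemize}
To our knowledge, no synchronization result for large data was known in three dimensions with the pointwise drag and without noise.

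We prove such a result for \eqref{e:main}. We make no attempt to bound the density. Since the particles align with each other, it is enough that \emph{some} fixed fraction of them stays spread out. That fraction feels the fluid, and it drags the rest along. The argument has three ingredients.
\begin{itemize}
\item Most particles of a stream that starts with uniform density and velocity keep a bounded density for all time, provided $\int\|\nabla\bu\|_2^2\dd t$ is small (Proposition \ref{p:stream}). No regularity of $\bu$ beyond the energy class is needed. The reason is that incompressibility makes the compression of inertial particles \emph{quadratic} in $\nabla\bu$.
\item A comparison argument places a multiple of such streams under $f$. This restores the coercivity of the energy law (Proposition \ref{p:coercive}).
\item The dissipation is small only at late times. At those times the streams are supplied by particles that were initially very fast (Lemma \ref{l:tail}). Their mass is tiny, but any positive mass suffices.
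\end{itemize}

We consider data such that
\begin{equation}\label{e:data}
0\le f_0\in L^\infty,\qquad \int f_0=1,\qquad \int|v|^3f_0<\infty,\qquad \bu_0\in L^2(\Omega),\qquad \nabla\cdot\bu_0=0 .
\end{equation}
The kernel satisfies $\phi\in C^1(\Omega)$ and $\phi(x)\ge c_0>0$ for $|x|<r_0$. We say that $f_0$ is \emph{thick} if
\begin{equation}\label{e:thick}
\inf_{x\in\Omega}\int_{B(x,r_0/8)}\rho_0>0 .
\end{equation}
If $\phi>0$ everywhere, then $r_0$ can be taken arbitrarily large and every $f_0$ is thick. We say that $f_0$ \emph{has a tail} if
\begin{equation}\label{e:tail}
\limsup_{R\to\infty}\frac{|\{(x,v)\in\Omega\times B_R:\ f_0(x,v)>0\}|}{|B_R|}>0 .
\end{equation}
This condition involves no lower bound on $f_0$. It holds if $f_0>0$ for $x$ in some open set and $v$ in some open cone. Any datum acquires a tail after adding an arbitrarily small Gaussian.

\begin{theorem}[Exponential synchronization]\label{t:main}
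Let $n=2,3$, and let $(f_0,\bu_0)$ satisfy \eqref{e:data}. Then \eqref{e:main} has a global weak solution in the sense of Definition \ref{d:weak}. Assume one of the following.
\begin{enumerate}
\item[(A)] $\alpha>0$ is arbitrary, $f_0$ has a tail, and $\phi\equiv1$. More generally, $\min\phi=1$ and $\|\nabla\phi\|_\infty\le\ell_0$, where $\ell_0>0$ depends only on the data and on $\alpha,\beta,\gamma,\nu$.
\item[(B)] $\phi$ is arbitrary, $f_0$ is thick, and $\alpha\ge\alpha_0$, where $\alpha_0$ depends only on the data and on $\phi,\beta,\gamma,\nu$.
\end{enumerate}
Then every weak solution satisfies
\[
\int_\dom|v-\bbw|^2f\dd v\dd x+\|\bu-\bbw\|_2^2\le c_1e^{-c_2t},\qquad \bbw=\frac{\gamma\bbv_0+\beta\bbu_0}{\gamma+\beta}.
\]
Moreover, there is a probability measure $\rho_\infty$ on $\Omega$ such that
\[
W_1\big(f(t),\rho_\infty(\cdot-t\bbw)\otimes\delta_{\bbw}\big)\le c_1e^{-c_2t}.
\]
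The constants $c_1,c_2>0$ depend only on the data and the parameters, and not on the choice of the weak solution.
\end{theorem}

For the uniform protocol $\phi\equiv1$ there is thus no restriction on the size of the data or of any parameter. The exponential rate appears to be new even for $n=2$. The proof of decay works in every dimension, and we use $n\le3$ only to construct solutions.

The method also gives information without alignment. It shows that a flock with a tail cannot travel through the fluid as a whole.

\begin{theorem}[No alignment force]\label{t:vns}
Let $\alpha=0$, and let $f_0$ have a tail. For every weak solution there are $c,T>0$ such that $|\{\rho(t)\ge c\}|\ge c$ for all $t\ge T$. Moreover, $E(t)\to0$ if and only if $\int|v-\bbv|^2f\to0$.
\end{theorem}

Finally, Theorem \ref{t:main} cannot be deduced from the energy law and the smoothness of $\rho_0$. It fails if the particles have no spread in velocity.

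\begin{theorem}[Monokinetic flocks]\label{t:mono}
Let $n\ge3$, $\phi\equiv1$ and $\alpha>0$. System \eqref{e:main} has a global solution of the form $f=\rho\,\delta_{v=\bv(t,x)}$, with $\rho,\bv,\bu$ smooth, such that for all $t\ge0$
\[
|\bbu-\bbv|\ge c(1+t)^{-C}\quad\text{if }n=3,\qquad\qquad |\bbu-\bbv|\ge c>0\quad\text{if }n\ge4 .
\]
\end{theorem}

We do not settle the whole synchronization problem. In three dimensions it remains open for $\alpha=0$. At a fixed small $\alpha$, it also remains open for kernels far from constant and for data with compact support in $v$.

Several ideas in the proof are borrowed. The quadratic compressibility of inertial particles is a formal observation of Maxey \cite{Max}. Maximal functions were used to compare trajectories of Sobolev fields by Crippa and De Lellis \cite{CDL}. The cancellation \eqref{e:cancel} is the one behind the quantity $\nabla\cdot\bv+\phi*\rho$ in the theory of the Euler alignment system \cite{CCTT,HT}. The recovery of $|\bbu-\bbv|$ from a non-concentrated part of $\rho$ follows \cite{ST}, where that part is provided by the entropy.

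\subsection{Notation}
We write $B_R$ for the ball of radius $R$ about the origin of $\R^n$, and $|\cdot|$ for the Euclidean norm of vectors and matrices. The distance $W_1$ is the Kantorovich--Rubinstein distance. Since $|\Omega|=1$ and the mass is $1$, we have $\bbv=\int vf$ and $\bbu=\int\bu$. We set
\[
\cV=\int|v-\bbv|^2f,\qquad \cN=\int|v-\bu|^2f,\qquad \cA=\frac12\iint\phi(x-x')|v-v'|^2f(x,v)f(x',v'),
\]
and
\[
\cD=\alpha\cA+\beta\cN+\frac{\beta\nu}{\gamma}\|\nabla\bu\|_2^2,\qquad k=\frac{\beta}{2(\beta+\gamma)} .
\]

\subsection{A review of the Cucker--Smale protocol}
The total force on a particle is
\begin{equation}\label{e:F}
F=\beta(\bu-v)+\alpha\big(\phi*\bj-(\phi*\rho)v\big)=-\Gamma(v-\bbv)+\beta(\bu-\bbv)+\bb,
\end{equation}
where
\[
\Gamma=\beta+\alpha\,\phi*\rho,\qquad \bb=\alpha\,\phi*(\bj-\rho\bbv).
\]
By the Cauchy--Schwarz inequality and the continuity equation,
\begin{equation}\label{e:b}
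|\bb|\le\alpha\|\phi\|_\infty\sqrt\cV,\qquad |\nabla\bb|\le\alpha\|\nabla\phi\|_\infty\sqrt\cV,\qquad \partial_t\Gamma+\bbv\cdot\nabla\Gamma=-\nabla\cdot\bb .
\end{equation}

If $\phi\ge1$, then $\cV\le\cA$. For local kernels the same bound holds, up to a constant, when the flock is thick. This is a simple form of the spectral gap estimates in \cite{Shv}.

\begin{lemma}\label{l:gap}
If $\int_{B(x,r_0/4)}\rho\ge\vartheta>0$ for all $x$, then $\phi*\rho\ge c_0\vartheta$ and $\cV\le C_1\cA$, where $C_1=C_1(n,r_0,c_0,\vartheta)$.
\end{lemma}

\begin{proof}
The first claim is clear. Cover $\Omega$ by finitely many open balls $U_i$ of radius $r_0/4$, and let $a_i$ be the mean velocity of the particles in $U_i$. If $U_i$ meets $U_j$, then $\phi(x-x')\ge c_0$ on $U_i\times U_j$. By Jensen's inequality,
\[
\vartheta^2|a_i-a_j|^2\le\vartheta\int_{U_i\times\R^n}|v-a_j|^2f\le\frac{2\cA}{c_0}.
\]
Any two balls are joined by a chain of intersecting balls. Hence $\cV\le\sum_i\int_{U_i\times\R^n}|v-a_1|^2f\le C_1\cA$.
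\end{proof}

\section{Weak solutions}

\subsection{Energy and momentum}
The total energy is $\cE=\frac12\int|v|^2f+\frac{\beta}{2\gamma}\|\bu\|_2^2$. Smooth solutions satisfy $\ddt\cE=-\cD$.

\begin{definition}\label{d:weak}
A \emph{weak solution} is a distributional solution of \eqref{e:main} with the given data such that, for every $T>0$,
\begin{gather*}
0\le f\in L^\infty((0,T)\times\dom)\cap C([0,T];\mathcal D'),\qquad \sup_{t\le T}\int(1+|v|^2)f<\infty,\\
\bu\in C_w([0,T];L^2)\cap L^2(0,T;H^1),
\end{gather*}
and which satisfies the strong energy inequality
\begin{equation}\label{e:energy}
\cE(t)+\int_s^t\cD\dd\tau\le\cE(s)\qquad\text{for $s=0$ and a.e. $s>0$, and all $t\ge s$.}
\end{equation}
\end{definition}

For such solutions $|v|f$ and $|\bu|f$ are integrable on finite time intervals. So the kinetic equation can be tested with functions that grow at most linearly in $v$. This gives conservation of mass, the continuity equation, and
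\begin{equation}\label{e:mom}
\ddt\bbv=\beta\int(\bu-v)f,\qquad \ddt\bbu=\gamma\int(v-\bu)f .
\end{equation}
In particular $|\ddt\bbv|\le\beta\sqrt\cN$, and $\gamma\bbv+\beta\bbu=(\gamma+\beta)\bbw$ at all times. Consequently
\[
E=\frac12\int|v-\bbw|^2f+\frac\beta{2\gamma}\|\bu-\bbw\|_2^2=\cE-\frac{\beta+\gamma}{2\gamma}|\bbw|^2 .
\]
Thus \eqref{e:energy} holds with $E$ in place of $\cE$, and $\int_0^\infty\cD\le E(0)$. Note also that $\Gamma$ is $C^1$ in $(t,x)$, and that $\bb$ and $\nabla\bb$ are continuous.

\begin{lemma}\label{l:decay}
If $E\le K\cD$ a.e. on $[t_0,t_1]$, then $\int_t^{t_1}\cD\le E(0)e^{-(t-t_0)/K}$ for $t\in[t_0,t_1]$. If $t_1=\infty$, then $E(t)\le KE(0)e^{-(t-t_0-1)/K}$ for $t\ge t_0+1$.
\end{lemma}

\begin{proof}
The function $I(t)=\int_t^{t_1}\cD$ satisfies $I\le E\le K\cD=-KI'$ almost everywhere. This gives the first claim. For the second, \eqref{e:energy} gives $E(t)\le\int_{t-1}^tE\le KI(t-1)$.
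\end{proof}

\subsection{Existence of weak solutions}
The construction is standard, see \cite{BDGM,BCHK,HMM}. We include it because we need the strong form of the energy inequality.

\begin{proposition}\label{p:exist}
If $n=2,3$ and \eqref{e:data} holds, then a global weak solution exists.
\end{proposition}

\begin{proof}
Truncate $f_0$ to $|v|\le N$ and normalize its mass. Replace the fluid equation by its Galerkin projection on the frequencies of size at most $N$. Written along characteristics, the resulting system is a locally Lipschitz ODE in a Banach space. Its solution $(f^N,\bu^N)$ satisfies the energy equality and is therefore global. Since $\nabla_v\cdot F=-n\Gamma$, we have $\|f^N\|_\infty\le C_T$ on $[0,T]$.

Let $m_l=\int|v|^lf^N\dd v$ and $M_3=\int m_3\dd x$. Splitting the velocity integral gives $m_l\le C_T\,m_3^{(n+l)/(n+3)}$ for $l=0,1,2$. Hence
\[
\ddt M_3\le 3\beta\int|\bu^N|m_2\dd x+C\le C_T\|\bu^N\|_{n+3}M_3^{\frac{n+2}{n+3}}+C .
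\]
As $H^1\subset L^{n+3}$, the moment $M_3$ is bounded on $[0,T]$. So $\rho^N$ is bounded in $L^\infty_tL^2_x$, and $\bj^N$ is bounded in $L^\infty_tL^{3/2}_x$. The drag is then bounded in $L^2_tH^{-1}_x$, and $\partial_t\bu^N$ is bounded in $L^{4/3}_tH^{-1}_x$.

By the Aubin--Lions lemma, a subsequence satisfies $\bu^N\to\bu$ in $L^2_tL^4_x$ and in $C_w([0,T];L^2)$. By equicontinuity, $f^N(t)\to f(t)$ weakly$^*$ in $L^\infty$ for every $t$. The bound on $M_3$ implies that the velocity moments of order at most $2$ converge weakly for every $t$. We can therefore pass to the limit in the equations, and in $\int_s^t\cA$ and $\int_s^t\cN$. Finally, $\bu^N(s)\to\bu(s)$ in $L^2$ for $s=0$ and, along a further subsequence, for a.e. $s$. Lower semicontinuity gives \eqref{e:energy}.
\end{proof}

\subsection{Renormalization and comparison}
Fix a weak solution. We regard its force $F$ as given, and define the linear operator
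\[
\cL h=\partial_th+v\cdot\nabla_xh+\nabla_v\cdot(Fh).
\]
Thus $\cL f=0$. The field $(v,F)$ belongs to $L^1_tW^{1,1}_{\rm loc}$ and has bounded divergence $-n\Gamma$. We use the following local consequence of the commutator lemma of DiPerna and Lions \cite[Section II.1]{DL}. If $h$ and $r$ are bounded on $[t_0,t_1]\times\dom$ and $\cL h=r$, then $h\in C([t_0,t_1];L^1_{\rm loc})$, and
\[
\cL\Psi(h)=\Psi'(h)r-n\Gamma\big(\Psi(h)-h\Psi'(h)\big)\qquad\text{for all }\Psi\in C^1(\R).
\]
Approximating the positive part, we get $\cL h_+=r\mathbf 1_{\{h>0\}}$. Since $\min\{f,g\}=f-(f-g)_+$, this proves the next lemma.

\begin{lemma}\label{l:min}
If $g$ and $\cL g$ are bounded, then $\cL\min\{f,g\}=\mathbf 1_{\{f>g\}}\cL g$.
\end{lemma}

\section{Alignment and synchronization}

\subsection{Streams that do not concentrate}
We begin with an elementary estimate for a Riccati inequality.

\begin{lemma}\label{l:riccati}
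Let $q\ge0$ be locally Lipschitz on an interval that starts at $t_0$. Suppose that $q(t_0)=0$ and
\[
q'\le-\kappa q+q^2+\omega,\qquad \omega\ge0,\qquad \int\omega^2\dd t\le\delta\kappa^3,\qquad \delta\le\tfrac1{16}.
\]
Then $q\le\sqrt\delta\,\kappa$ and $\int q^2\dd t\le4\delta\kappa$.
\end{lemma}

\begin{proof}
As long as $q\le\kappa/2$, we have $q(t)\le\int_{t_0}^te^{-\kappa(t-s)/2}\omega(s)\dd s\le\sqrt\delta\,\kappa\le\kappa/4$. So this bound holds on the whole interval. Young's convolution inequality gives the $L^2$ estimate.
\end{proof}

Fix a weak solution, a bounded interval $I=[t_0,t_1]$, and a ball $B\subset\R^n$. Let $L$, $\kappa>0$, $\Lambda\ge1$ and $0\le\ell\le\Lambda$ be constants such that
\begin{equation}\label{e:const}
\kappa\le\Gamma\le\Lambda\kappa\ \text{ on }I\times\Omega,\qquad \alpha\|\phi\|_\infty\le\Lambda\kappa,\qquad \alpha\|\nabla\phi\|_\infty\le\ell\kappa,\qquad \sup_{v\in B}|v-\bbv(t_0)|\le L .
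\end{equation}
The effect of the spatial variation of the kernel is measured by
\begin{equation}\label{e:H}
\cH(I)=\ell^2\left(\frac{L^2}{\kappa^2}+\frac{\Lambda^2}{\kappa}\int_I\cV\dd t+\frac{\beta^2}{\kappa^3}\int_I\big(\cN+|\bbu-\bbv|^2\big)\dd t\right).
\end{equation}
If $\phi$ is constant or $\alpha=0$, we can take $\ell=0$, and then $\cH=0$.

\begin{proposition}\label{p:stream}
There are $\varepsilon_n,C_n>0$, depending only on $n$, with the following property. If \eqref{e:const} holds and $\cH(I)\le\varepsilon_n$, then there is a bounded solution $g\ge0$ of $\cL g=0$ on $I$, compactly supported in $v$, such that
\begin{gather}
g(t_0)\le\mathbf 1_{\Omega\times B},\qquad \int g(t_0)\ge\left(1-C_n\frac{\Lambda^3\beta^2}{\kappa^3}\int_I\|\nabla\bu\|_2^2\dd t\right)|B|,\label{e:g0}\\
\int_{\R^n}g(t,x,v)\dd v\le2\Lambda|B|\qquad\text{for all $t\in I$ and a.e. $x$.}\label{e:g1}
\end{gather}
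\end{proposition}

\begin{proof}
In Steps 1--4 we replace $\bu$ in \eqref{e:F} by a mollification in $x$, still denoted by $\bu$. This preserves $\bbu$ and incompressibility, and it does not increase $\|\nabla\bu\|_2$. The quantities $\Gamma,\bb,\bbv,\cV,\cN$ remain those of the original solution. Set
\[
\delta=\frac1{64n},\qquad \varepsilon_n=\frac{\delta}{49},\qquad N_*=\frac{\varepsilon_n\kappa^3}{\beta^2\Lambda^2}.
\]
We regard functions on $\Omega$ as periodic functions on $\R^n$. Let $M$ be the Hardy--Littlewood maximal operator in $x$, and put
\[
m=C\,M|\nabla\bu|+|\bu-\bbu| .
\]
For a suitable $C=C(n)\ge1$ we have $|\nabla\bu|\le m$ and, see \cite{Haj,CDL},
\begin{equation}\label{e:max}
|\bu(x)-\bu(\tilde x)|\le\big(m(x)+m(\tilde x)\big)|x-\tilde x|\quad\text{for all }x,\tilde x\in\R^n,\qquad \|m\|_{L^2(\Omega)}\le C'\|\nabla\bu\|_2 .
\end{equation}

Fix $v_0\in B$. For $y\in\R^n$, let $(X,V)(t;y)$ solve $\dot X=V$, $\dot V=F(t,X,V)$, with $(X,V)=(y,v_0)$ at $t=t_0$. Define the good sets
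\[
G_t=\Big\{y:\ \int_{t_0}^tm(s,X(s;y))^2\dd s\le N_*\Big\},\qquad t\in I .
\]
They are $\Z^n$-periodic Borel sets, and they decrease in $t$.

\smallskip
\emph{Step 1: estimates along a good trajectory.} Let $y\in G_t$ and $Y=V-\bbv$. By \eqref{e:F}, \eqref{e:b} and \eqref{e:mom},
\begin{equation}\label{e:Y}
\ddt|Y|\le-\kappa|Y|+\beta\big(m(X)+|\bbu-\bbv|+\sqrt\cN\big)+\Lambda\kappa\sqrt\cV .
\end{equation}
Hence, with norms taken in $L^2(t_0,t)$,
\[
\|Y\|\le\frac L{\sqrt{2\kappa}}+\frac\beta\kappa\Big(\sqrt{N_*}+\|\bbu-\bbv\|+\|\sqrt\cN\|\Big)+\Lambda\|\sqrt\cV\| .
\]
Define along the trajectory
\[
\omega=\beta m(X)+\ell\kappa\big(\sqrt\cV+|Y|\big).
\]
Using $\ell\le\Lambda$ and $\cH(I)\le\varepsilon_n$, we find
\[
\|\omega\|\le(1+\ell)\beta\sqrt{N_*}+\ell L\sqrt\kappa+\ell\beta\big(\|\bbu-\bbv\|+\|\sqrt\cN\|\big)+2\ell\Lambda\kappa\|\sqrt\cV\|\le7\sqrt{\varepsilon_n}\,\kappa^{3/2}.
\]
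That is,
\begin{equation}\label{e:omega}
\int_{t_0}^t\omega^2\dd s\le\delta\kappa^3\qquad\text{for }y\in G_t .
\end{equation}
Inequality \eqref{e:Y} also shows that $|V|$ is bounded on $[t_0,t]$, uniformly in $y\in G_t$, in $v_0\in B$, and in the mollification.

\smallskip
\emph{Step 2: good trajectories do not meet.} Let $y\ne\tilde y$ be points of $G_t\subset\R^n$, and mark with a tilde the quantities attached to $\tilde y$. The difference $Z=X-\tilde X$ satisfies $\dot Z(t_0)=0$ and
\[
\ddot Z+\Gamma(X)\dot Z=-\big(\Gamma(X)-\Gamma(\tilde X)\big)\tilde Y+\beta\big(\bu(X)-\bu(\tilde X)\big)+\bb(X)-\bb(\tilde X).
\]
By \eqref{e:b} and \eqref{e:max}, the right side is at most $(\omega+\tilde\omega)|Z|$ in norm. As long as $Z\neq0$, the function $q=|\dot Z|/|Z|$ therefore satisfies
\[
q'\le-\kappa q+q^2+\omega+\tilde\omega .
\]
Lemma \ref{l:riccati}, applied with $4\delta$ in place of $\delta$, gives $q\le\kappa/4$. So $\log|Z|$ is Lipschitz, and $Z$ cannot vanish. Since $X(t;y+z)=X(t;y)+z$ for $z\in\Z^n$, the map $X(t;\cdot):\Omega\to\Omega$ is injective on $G_t$.

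\smallskip
\emph{Step 3: the Jacobian.} Let $y\in G_t$ and $J=\nabla_yX$. Then $J(t_0)=\mathrm{Id}$, $\dot J(t_0)=0$, and
\[
\ddot J+\Gamma\dot J=AJ,\qquad A=\beta\nabla\bu+\nabla\bb-Y\otimes\nabla\Gamma,\qquad |A|\le\omega .
\]
As long as $J$ is invertible, the matrix $S=\dot JJ^{-1}$ solves
\begin{equation}\label{e:S}
\dot S+S^2+\Gamma S=A,\qquad S(t_0)=0 .
\end{equation}
Lemma \ref{l:riccati} with $q=|S|$ gives
\begin{equation}\label{e:Sbound}
|S|\le\sqrt\delta\,\kappa,\qquad \int_{t_0}^t|S|^2\dd s\le4\delta\kappa .
\end{equation}
In particular, $J$ stays invertible on $[t_0,t]$.

We have $\ddt\log\det J=\tr S$. The bounds \eqref{e:Sbound} do not control the integral of $\tr S$ over long times, so we need a cancellation. Since $\nabla\cdot\bu=0$, the last identity in \eqref{e:b} gives
\begin{equation}\label{e:cancel}
\tr A=\nabla\cdot\bb-Y\cdot\nabla\Gamma=-\ddt\Gamma(t,X(t)).
\end{equation}
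Take the trace of \eqref{e:S} and divide by $\Gamma$. The result is
\[
\ddt\left(\log(\Gamma\det J)+\frac{\tr S}{\Gamma}\right)=-\frac{\tr(S^2)}{\Gamma}+\frac{\tr S\,\tr A}{\Gamma^2}.
\]
The right side is quadratic. By \eqref{e:omega} and \eqref{e:Sbound},
\[
\left|\log\frac{\Gamma(t,X)\det J}{\Gamma(t_0,y)}\right|\le\sqrt{n\delta}+4\delta+2n\delta<\log2 .
\]
Thus $\det J\ge1/(2\Lambda)$ on $G_t$. Together with Step 2 and the area formula, this gives
\begin{equation}\label{e:push}
\int_{G_t\cap\Omega}\psi(X(t;y))\dd y\le2\Lambda\int_\Omega\psi\dd x\qquad\text{for all periodic Borel }\psi\ge0 .
\end{equation}

\smallskip
\emph{Step 4: most trajectories are good.} If $y\notin G_{t_1}$, then $\int_{I}m(t,X(t;y))^2\,\mathbf 1_{G_t}(y)\dd t=N_*$. Integrate this in $y$, and apply \eqref{e:push} at each time with $\psi=m(t,\cdot)^2$. We obtain
\begin{equation}\label{e:bad}
|\Omega\setminus G_{t_1}|\le\frac{2\Lambda}{N_*}\int_I\|m\|_2^2\dd t\le C_n\frac{\Lambda^3\beta^2}{\kappa^3}\int_I\|\nabla\bu\|_2^2\dd t .
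\end{equation}

\smallskip
\emph{Step 5: removing the mollification.} Consider the Borel set of all $(y,v_0)\in\Omega\times B$ with $y\in G_{t_1}(v_0)$. Let $g$ be the push-forward of its indicator function by the mollified flow. Then $g\le e^{n\Lambda\kappa(t-t_0)}$. Integrating \eqref{e:bad} and \eqref{e:push} over $v_0\in B$ gives \eqref{e:g0} and \eqref{e:g1}. By Step 1, $g$ is supported in a fixed bounded set of velocities.

Now let the mollification scale tend to zero. The mollified fields converge to $\bu$ in $L^2(I\times\Omega)$. Along a subsequence, $g$ and $g(t_0)$ converge weakly$^*$ in $L^\infty$. The limit solves $\cL g=0$ with the limiting initial value, and it inherits all the bounds. By continuity in $L^1_{\rm loc}$, the bound \eqref{e:g1} holds for every $t\in I$.
\end{proof}

\subsection{Coercivity of the energy law}
We now place a multiple of these streams under the solution.

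\begin{proposition}\label{p:coercive}
Assume \eqref{e:const} and $\cH(I)\le\varepsilon_n$. Suppose that for some $\lambda,\theta>0$,
\begin{equation}\label{e:seed}
\int_{\Omega\times B}\min\{f(t_0),\lambda\}\ge\theta\lambda|B|,\qquad C_n\frac{\Lambda^3\beta^2}{\kappa^3}\int_I\|\nabla\bu\|_2^2\dd t\le\frac\theta2 .
\end{equation}
Then
\begin{align}
\big|\{\rho(t)\ge\tfrac14\theta\lambda|B|\}\big|&\ge\frac{\theta}{8\Lambda}&&\text{for all }t\in I,\label{e:spread}\\
|\bbu-\bbv|^2&\le\frac{12\Lambda}\theta\|\bu-\bbu\|_2^2+\frac{6}{\theta\lambda|B|}(\cN+\cV)&&\text{for a.e. }t\in I.\label{e:link}
\end{align}
If in addition $\cV\le C_2\cD$ a.e. on $I$, then $E\le K\cD$ a.e. on $I$. Here $K$ depends only on $\theta$, $\lambda|B|$, $\beta,\gamma,\nu$, and upper bounds for $\Lambda$ and $C_2$.
\end{proposition}

\begin{proof}
Let $g$ be given by Proposition \ref{p:stream}, and set $h=\min\{f,\lambda g\}$. By Lemma \ref{l:min}, $\cL h=0$. Since $h$ has compact support in $v$, its mass is constant. At time $t_0$ we have $h\ge\min\{f,\lambda\}-\lambda(1-g)$ on $\Omega\times B$. Therefore, for all $t\in I$,
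\[
0\le h\le f,\qquad \int h\dd v\dd x\ge\tfrac12\theta\lambda|B|,\qquad \int h\dd v\le2\Lambda\lambda|B| .
\]
These bounds imply \eqref{e:spread}. To prove \eqref{e:link}, integrate the inequality
\[
|\bbu-\bbv|^2\le3|\bbu-\bu|^2+3|\bu-v|^2+3|v-\bbv|^2
\]
against $h$. Use the bound on $\int h\dd v$ for the first term, and $h\le f$ for the other two. The last claim follows from \eqref{e:E}, \eqref{e:link} and the Poincar\'e inequality.
\end{proof}

\subsection{Particles supplied by the tail}
The second condition in \eqref{e:seed} holds at late times, provided $\theta$ does not deteriorate as $t_0$ grows. The next lemma provides such a $\theta$. Only the height $\lambda$ depends on time.

\begin{lemma}\label{l:tail}
Let $\theta_0>0$ be smaller than the limit superior in \eqref{e:tail}, and let $\kappa,A_0>0$. Put
\[
L_0=\frac{2^{n+3}A_0}{\kappa\theta_0},\qquad B=B_{2L_0},\qquad \theta=2^{-n-2}\theta_0 .
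\]
There are an unbounded set $\mathcal T\subset(0,\infty)$ and numbers $\lambda(s)>0$, $s\in\mathcal T$, which depend only on $f_0,\theta_0,\kappa,A_0$ and have the following property. Suppose a weak solution satisfies
\[
\kappa\le\Gamma\le\Lambda\kappa,\qquad \sup_t\|\beta\bu+\alpha\phi*\bj\|_{L^1(\Omega)}\le A_0 .
\]
If $s\in\mathcal T$ and $e^{n\kappa(\Lambda-1)s}\le2$, then
\[
\int_{\Omega\times B}\min\{f(s),\lambda(s)\}\ge\theta\lambda(s)|B| .
\]
\end{lemma}

\begin{proof}
There are arbitrarily large $R>L_0$ for which the ratio in \eqref{e:tail} exceeds $\theta_0$. For each such $R$, monotone convergence gives $\lambda_0>0$ with
\[
\int_{\Omega\times B_R}\min\{f_0,\lambda_0\}\ge\theta_0\lambda_0|B_R| .
\]
Let $\mathcal T$ consist of the times $s=\kappa^{-1}\log(R/L_0)$, and put $\lambda(s)=2\lambda_0e^{n\kappa s}$.

We have $\cL e^{n\Lambda\kappa t}=n(\Lambda\kappa-\Gamma)e^{n\Lambda\kappa t}\ge0$. By Lemma \ref{l:min}, the function $h=\min\{f,\lambda_0e^{n\Lambda\kappa t}\}$ satisfies $\cL h\ge0$. Also $h\le2\lambda_0e^{n\kappa t}$ for $t\le s$.

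Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$, and $|\chi'|\le2$. Put $\zeta=\chi(|v|e^{\kappa t}/R)$. Since $\Gamma\ge\kappa$, we have $(\partial_t-\Gamma v\cdot\nabla_v)\zeta\ge0$. Recall that $F=-\Gamma v+\beta\bu+\alpha\phi*\bj$. Testing with $\zeta$, we get for $t\le s$
\[
\ddt\int h\zeta\ge-\int h\,|\beta\bu+\alpha\phi*\bj|\,|\nabla_v\zeta|\ge-2\lambda_0e^{n\kappa t}\cdot A_0\cdot\frac{2e^{\kappa t}}R\cdot2^ne^{-n\kappa t}|B_R| .
\]
The integral of the right side over $[0,s]$ is at least $-2^{n+2}\lambda_0A_0|B_R|/(\kappa L_0)=-\frac12\theta_0\lambda_0|B_R|$. The function $\zeta(s)$ is supported in $B$, and $|B_R|=2^{-n}e^{n\kappa s}|B|$. Hence
\[
\int_{\Omega\times B}h(s)\ge\tfrac12\theta_0\lambda_0|B_R|=\theta\lambda(s)|B| .
\]
Since $h(s)\le\min\{f(s),\lambda(s)\}$, the lemma follows.
\end{proof}

\subsection{Proof of synchronization}

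\begin{proof}[Proof of Theorem \ref{t:main}]
Existence is Proposition \ref{p:exist}. We will show that $E\le K\cD$ a.e. on $[T,\infty)$, with $K$ and $T$ independent of the weak solution. Lemma \ref{l:decay} then gives the exponential decay of $E$.

\smallskip
\emph{Case (A).} Assume $\ell:=\|\nabla\phi\|_\infty\le1$. Put $\kappa=\alpha+\beta$ and $\Lambda=1+\sqrt n\,\ell\le\Lambda_0:=1+\sqrt n$. Then $1\le\phi\le\Lambda$, so the first three conditions in \eqref{e:const} hold at all times. Moreover $\cV\le\cD/\alpha$.

We now choose several constants, none of which depends on $\phi$ or on the solution. The energy inequality provides a bound $A_0$ as in Lemma \ref{l:tail}, and a bound on $|\bbv|$. Take $B,\theta,\mathcal T,\lambda(s)$ from that lemma, and take $L$ such that $|v-\bbv(t)|\le L$ for all $v\in B$ and $t\ge0$. Fix $\eta>0$ so small that $\int_I\cD\le\eta$ implies the second condition in \eqref{e:seed}. Let $K(s)$ be the constant of Proposition \ref{p:coercive} for $\lambda=\lambda(s)$, with the upper bounds $\Lambda_0$ and $C_2=1/\alpha$. Finally, fix an integer $P>E(0)/\eta$, and choose times in $\mathcal T$ such that
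\[
s_0<s_1<\dots<s_P,\qquad s_{i+1}>s_i+K(s_i).
\]
Put $K_*=\max_iK(s_i)$. We take $\ell_0\in(0,1]$ so small that
\begin{equation}\label{e:l0}
e^{n^{3/2}\kappa\ell_0s_P}\le2,\qquad \ell_0^2\left(\frac{L^2}{\kappa^2}+\frac{\Lambda_0^2\eta}{\kappa\alpha}+\frac{\beta^2}{\kappa^3}\Big(\frac\eta\beta+\frac{K_*\eta}k\Big)\right)\le\frac{\varepsilon_n}2 ,
\end{equation}
and we assume $\ell\le\ell_0$. We claim that, for $0\le i\le P$ and $t_1>s_i$,
\begin{equation}\label{e:claim}
\int_{s_i}^{t_1}\cD\le\eta\quad\Longrightarrow\quad E\le K(s_i)\cD\ \text{ a.e. on }[s_i,t_1].
\end{equation}

Indeed, both conditions in \eqref{e:seed} hold on $[s_i,t]$ for $t\le t_1$, by Lemma \ref{l:tail} and the choice of $\eta$. The function $t\mapsto\cH([s_i,t])$ is continuous, and it is at most $\varepsilon_n/2$ at $t=s_i$. Suppose it is at most $\varepsilon_n$ at some $t\le t_1$. Then Proposition \ref{p:coercive} gives $k|\bbu-\bbv|^2\le E\le K(s_i)\cD$ on $[s_i,t]$, and \eqref{e:l0} improves the bound to $\varepsilon_n/2$. By continuity, $\cH([s_i,t_1])\le\varepsilon_n/2$, and \eqref{e:claim} follows.

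Since $\int_0^\infty\cD\le E(0)<P\eta$, there is $i<P$ with $\int_{s_i}^{s_{i+1}}\cD\le\eta$. By \eqref{e:claim},
\[
\int_{s_i}^{s_{i+1}}E\le K(s_i)\eta<(s_{i+1}-s_i)\eta .
\]
So $E(s)\le\eta$ at some time $s<s_P$ from which \eqref{e:energy} holds. Consequently $\int_{s_P}^\infty\cD\le\eta$. Applying \eqref{e:claim} once more, we obtain $E\le K(s_P)\cD$ a.e. on $[s_P,\infty)$.

\smallskip
\emph{Case (B).} Here we work from $t_0=0$. Let $2\vartheta$ be the infimum in \eqref{e:thick}. Take $\lambda=1$ and a ball $B$ such that $\theta:=|B|^{-1}\int_{\Omega\times B}\min\{f_0,1\}$ is positive. Put
\[
L=\sup_{v\in B}|v-\bbv_0|,\qquad \kappa=\beta+\alpha c_0\vartheta,\qquad \ell=\frac{\|\nabla\phi\|_\infty}{c_0\vartheta},\qquad \Lambda=\max\Big\{1,\ell,\frac{\|\phi\|_\infty}{c_0\vartheta}\Big\}.
\]
Among these constants only $\kappa$ depends on $\alpha$. Below $\alpha\ge1$, and $C$ and $K$ do not depend on $\alpha$ or $t$. Suppose that at some time $t$,
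\begin{equation}\label{e:boot}
\int_0^t\sqrt\cV\dd\tau\le\frac{\vartheta r_0}8,\qquad \cH([0,t])\le\varepsilon_n .
\end{equation}

Let $\xi(\tau)=\int_0^\tau\bbv$. For Lipschitz $\psi$, the continuity equation gives
\[
\Big|\frac{\mathrm d}{\mathrm d\tau}\int\psi(x-\xi(\tau))\rho(\tau,x)\dd x\Big|\le\|\nabla\psi\|_\infty\sqrt\cV .
\]
Take $0\le\psi\le1$ equal to $1$ on a ball of radius $r_0/8$, vanishing outside the concentric ball of radius $r_0/4$, and with $\|\nabla\psi\|_\infty\le8/r_0$. It follows that every ball of radius $r_0/4$ carries mass at least $\vartheta$ up to time $t$. By Lemma \ref{l:gap}, \eqref{e:const} holds on $[0,t]$, and $\cV\le C_1\cD/\alpha$ there.

For large $\alpha$ the second condition in \eqref{e:seed} holds, because $\int_0^\infty\cD\le E(0)$. So Proposition \ref{p:coercive} gives $E\le K\cD$ on $[0,t]$. This implies $\int_0^t|\bbu-\bbv|^2\le C$. It also implies $\int_0^t\sqrt\cD\le C$, by Lemma \ref{l:decay} and the Cauchy--Schwarz inequality on unit intervals. Therefore
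\[
\int_0^t\sqrt\cV\dd\tau\le C\alpha^{-1/2},\qquad \cH([0,t])\le C\alpha^{-2}.
\]
For $\alpha\ge\alpha_0$ these bounds are strictly better than \eqref{e:boot}, and \eqref{e:boot} holds at $t=0$. By continuity it holds for all $t$. Thus $E\le K\cD$ a.e. on $[0,\infty)$.

\smallskip
\emph{The limiting profile.} We have $W_1(f,\rho\otimes\delta_{\bbw})\le\int|v-\bbw|f\le\sqrt{2E}$. By the continuity equation,
\[
W_1\big(\rho(t,\cdot+t\bbw),\rho(t',\cdot+t'\bbw)\big)\le\int_t^{t'}\sqrt{2E}\dd\tau,\qquad t<t'.
\]
So $\rho(t,\cdot+t\bbw)$ converges exponentially fast to a probability measure $\rho_\infty$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vns}]
Take $\kappa=\beta$, $\Lambda=1$ and $\ell=0$, so that $\cH=0$. Choose $T\in\mathcal T$ so large that $\int_T^\infty\|\nabla\bu\|_2^2$ is as small as \eqref{e:seed} requires. By Lemma \ref{l:tail}, Proposition \ref{p:coercive} applies on $[T,t_1]$ for every $t_1$. The first claim is then \eqref{e:spread}.

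By \eqref{e:link}, $E\le C(\cV+\cD)$ a.e. on $[T,\infty)$. If $\cV\to0$, then $E(t)\le\int_{t-1}^tE\to0$. The converse is trivial.
\end{proof}

\begin{remark}
The restrictions on $\phi$ in (A) and on $\alpha$ in (B) enter mainly through the term $\ell^2\int|\bbu-\bbv|^2$ in \eqref{e:H}. As long as the flock slips through the fluid, the particles of a stream drift across the varying friction $\Gamma$. The energy law gives no a priori bound on this effect.
\end{remark}

\section{Monokinetic flocks}

We construct a tube of particles that slides along its axis while its radius shrinks exponentially. The drag on the tube is controlled by the capacity of its cross-section.

\begin{proof}[Proof of Theorem \ref{t:mono}]
\emph{Step 1: the solution.} Write $x=(y,z)\in\T^{n-1}\times\T$. Let $\kappa=\alpha+\beta$ and $r(t)=ae^{-\kappa t}$, where $a>0$ is small. Fix a smooth radial probability density $\varrho$ supported in the open unit ball of $\R^{n-1}$. We look for a solution of the form
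\[
\rho=r^{1-n}\varrho(y/r),\qquad \bu=(0,U(t,y)),\qquad \bv=(-\kappa y,W(t,y/r))\ \text{ on }\{|y|\le r\}.
\]
The transverse components of $\bu$ and $\bbv$ vanish, so the paths $y=r(t)\xi$ solve the transverse equation of motion $\ddot y=-\kappa\dot y$. The transverse drag $-\gamma\kappa\rho y$ is radial and compactly supported, so the pressure absorbs it. Also $(\bu\cdot\nabla)\bu=0$. What remains is the linear system
\[
\partial_tW=\beta\big(U(t,r\xi)-W\big)+\alpha(\bar W-W),\qquad \partial_tU=\nu\Delta_yU+\gamma\rho\big(W(t,y/r)-U\big),
\]
where $W=W(t,\xi)$, $|\xi|\le1$, and $\bar W=\int W\varrho\dd\xi$. We take $W=1$ and $U=0$ at $t=0$. The coefficients are smooth on every finite time interval, so Picard iteration gives a global smooth solution.

Let $\bar U=\int U$ and $d=\bar W-\bar U$, so that $|d|=|\bbu-\bbv|$. The axial energy
\[
e=\frac12\int|W-\bar W|^2\varrho+\frac\beta{2\gamma}\|U-\bar U\|_2^2+kd^2
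\]
satisfies $e'=-D$, where
\[
D=\alpha\int|W-\bar W|^2\varrho+\beta\int|W-U(t,r\xi)|^2\varrho+\frac{\beta\nu}\gamma\|\nabla U\|_2^2 .
\]
Thus $e\le kd^2+CD$. Here and below, $C$ does not depend on $a$ or $t$. Moreover $d'=-(\beta+\gamma)\Phi$, where $\Phi=\int\rho(W-U)\dd y$.

\smallskip
\emph{Step 2: the drag.} Define a cutoff $\chi$ and a function $\varepsilon(t)$ by
\begin{align*}
\chi&=\min\Big\{1,\frac{\log_+(1/(4|y|))}{\log(1/(4r))}\Big\},&\varepsilon^2&=\frac1{\log(1/(4r))}&&\text{if }n=3,\\
\chi&=\min\{1,(2-|y|/r)_+\},&\varepsilon^2&=r^{n-3}&&\text{if }n\ge4 .
\end{align*}
Let $\bar\chi=\int\chi\le\frac12$ and $\psi=(\chi-\bar\chi)/(1-\bar\chi)$. Then $\psi$ has mean zero, equals $1$ on the support of $\rho$, and satisfies $\|\psi\|_{H^1}+\|\partial_t\psi\|_2\le C\varepsilon$. Testing the equation for $U$ with $\psi$ gives
\[
\ddt\int U\psi=\gamma\Phi+\int U\partial_t\psi-\nu\int\nabla U\cdot\nabla\psi .
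\]
So the corrected slip $\mu=d+\frac{\beta+\gamma}\gamma\int U\psi$ satisfies
\begin{equation}\label{e:mu}
|\mu'|\le C\varepsilon\sqrt D,\qquad |\mu-d|\le C\varepsilon\min\{\sqrt D,\sqrt e\}.
\end{equation}

\smallskip
\emph{Step 3: the lower bound.} Put $Q=2k\mu^2-e$, so that $Q(0)=k$. By \eqref{e:mu}, $e\le\frac32k\mu^2+CD$, and hence $\mu^2\le\frac2k(Q+CD)$. If $a$ is small enough, then
\[
Q'=4k\mu\mu'+D\ge\tfrac12D-C\varepsilon^2\mu^2\ge-C\varepsilon^2Q .
\]
Therefore $2k\mu^2\ge Q\ge k\exp\big(-C\int_0^t\varepsilon^2\big)$. Since $Q>0$, we have $e\le2k\mu^2$, and \eqref{e:mu} gives $|d|\ge|\mu|/2$ for small $a$. Finally, $\int_0^t\varepsilon^2\le\kappa^{-1}\log(1+\kappa t)$ if $n=3$, and $\int_0^\infty\varepsilon^2<\infty$ if $n\ge4$. The theorem follows.
\end{proof}

\end{document}
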